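# Two Scaling Windows and Ensemble Inequivalence for the Product Rule with Many Choices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the critical window of explosive percolation is much narrower than the sample-to-sample scatter of its position. We prove this for the product rule on random graphs, for every sufficiently large fixed number $m$ of candidate bonds. Two clusters of nearly linear size coexist for at most $N^{3\epsilon}$ steps, with $\epsilon$ arbitrarily small, while the pseudo-critical step fluctuates by at least order $\sqrt N$. We deduce ensemble inequivalence, a bimodal largest cluster, and multiple and asymmetric fractal dimensions. No scaling ansatz is used. The case $m=2$ and finite-dimensional lattices remain open.

---

Percolation is the simplest setting in which to study how a finite system rounds a continuous transition [1]. Ordinarily one window plays two roles. It is the range of bond densities in which critical clusters exist, and it is also the scatter of the pseudo-critical point between samples.

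The Achlioptas process offers several candidate bonds at each step and inserts only one. Under the product rule [2], or its best-of-$m$ version [3], the winner is the candidate whose two end clusters have the smallest size product. Medium-sized clusters then accumulate in a "powder keg" [3] and merge abruptly. Riordan and Warnke proved that the transition is nevertheless continuous [4].

Its finite-size behavior is unusual. The order parameter has a bimodal distribution [5], and the position of the transition scatters anomalously [6,7]. Li, Wang and Deng explained these observations by sampling each realization relative to its own largest jump [8]. They found a narrow window $N^{-1/\nu_1}$ inside a broad one $N^{-1/\nu_2}$, with $\nu_2\approx2$, together with several fractal dimensions. Later work extended the simulations and related the exponents by a crossover scaling theory [9–11].

These conclusions rest on simulations and scaling assumptions, as do the exponents of the related minimum rule [12]. Rigorous work on the product rule covers continuity [4] and the subcritical phase [13]. A full critical theory is available for bounded-size rules, which behave like ordinary percolation [14]. We know of no published proof that the two windows separate under a product rule with a fixed number of choices.

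In this Letter, we give such a proof on random graphs for all sufficiently large $m$, with the bounds in Table I. The new ingredient is a functional of the cluster sizes that does not decrease on average as the keg moves to larger scales. We combine it with counting arguments in the style of Ref. [4] and with Wilson's bystander idea from random satisfiability [15].

**TABLE I.** Exponents on random graphs, with respect to the volume $N$. The last row abbreviates Theorems 1–3, which give its precise meaning and do not assume that exponents exist.

| Rule | $d_f$ | $1/\nu_1$ | $1/\nu_2$ | $d_f^-$ | $d_f^+$ | $d_{f2}^+$ |
|---|---|---|---|---|---|---|
| $m=2$, simulated [8] | 0.935(1) | 0.740(2) | 0.503(3) | 0.657(3) | 0.956(2) | 0.710(5) |
| $m=3$, simulated [9] | 0.979(1) | 0.875(1) | 0.501(1) | | | |
| $m\ge m_0(\epsilon)$, proved | $\ge1-\epsilon/m$ | $\ge1-3\epsilon$ | $\le\frac12$ | $\frac12\pm3\epsilon$ | $\ge1-\epsilon/m$ | $\le\frac34+2\epsilon$ |

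***Method and Observables.***— Start from $N$ isolated sites. As in Ref. [4], each step draws $2m$ independent uniform sites, which form $m$ candidate bonds. The candidate with the smallest size product is inserted, with ties broken uniformly at random. A candidate inside a cluster of size $s$ has product $s^2$ and changes no cluster.

Let $C_1(t)\ge C_2(t)\ge\cdots$ be the cluster sizes after step $t$, and call $C_1(t)-C_1(t-1)$ the jump at step $t$. A jump never exceeds the smaller of the two merging clusters, so it is at most $C_2(t-1)$.

Fix $0<\epsilon\le1/20$ and put $s_*=N^{1-\epsilon/m}$. We use three kinds of event times:

- $t_1$ is the first step at which the jump is maximal, and $\mathcal T_N=t_1/N$ is the pseudo-critical point of Ref. [8];
- $t_*$ is the first step with a jump of at least $s_*$;
- $\tau_a$ is the first step with $C_1\ge N^a$.

"Whp" means with probability tending to one as $N\to\infty$ at fixed $m$. The positive constants $c,C$ do not depend on $N$. Our central estimate is the following.

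**Proposition 1.** *There is $m_0(\epsilon)$ such that, for $m\ge m_0(\epsilon)$ and each fixed $0<a\le1-4\epsilon$, whp $t_*$ exists and*

$$
N^{1-a-2\epsilon}\le t_*-\tau_a\le N^{1-a+\epsilon}. \tag{1}
$$

To prove it, let $s_v$ be the size of the cluster containing site $v$, and follow

$$
V=\max_{\xi>0}V_\xi,\qquad 
V_\xi=\frac{\xi^{\theta}}{N}\sum_v\Big[1-e^{-s_v/\xi}-\kappa\,(s_v/\xi)^q\Big], \tag{2}
$$

with $\theta=m^{-3}$, $\kappa=m^{-4}$ and $q=\lceil4/\epsilon\rceil$. The term $1-e^{-s_v/\xi}$ counts sites that have reached the scale $\xi$. The last term penalizes clusters that have run far ahead of it. We show that $V$ has positive drift until the maximizing $\xi$ is nearly $N$. Hence a fraction of at least order $\xi^{-\theta}$ of the sites keeps up with that scale.

We also need three lemmas, valid for every $m\ge2$. The lemmas and Proposition 1 are proved in the Supplemental Material.

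**Lemma 1.** *For $1\le s\le s'$, the expected number of steps with $C_2\ge s$ and $C_1\ge s'$ is at most $2m(N/s)^2(N/s')^{2m-2}$.*

**Lemma 2.** *There is $B=B(m)$ such that whp $C_1=O(\ln N)$ for all $t\le N/4m$, while $C_1\ge N/2$ and $C_2<N^{3/4}$ for all $t\ge BN$.*

**Lemma 3.** *Let $N/4m\le t\le BN$. Let $\mathcal S$ be the set of steps after which the sizes of the clusters with at least three sites satisfy some given condition. Then*

$$
\Pr(t\in\mathcal S)\le \mathbb E\min\{1,\,C|\mathcal S|/\sqrt N\}+e^{-cN}. \tag{3}
$$

*Moreover, each of the following has probability at most $C/\sqrt N$: $t_*=t$; $C_1$ first reaches $s_*$ at step $t$; $t_1=t$ with a jump of at least two.*

In the three theorems below, $m\ge m_0(\epsilon)$.

***Ensemble Inequivalence.***— Sampling at an event and sampling at a prescribed step give different powers of $N$.

**Theorem 1.** *(i) Whp $C_2(t_1-1)\ge s_*$.*

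*(ii) For every deterministic sequence $t=t(N)$, whp $C_2(t)<N^{3/4+2\epsilon}$, and either*

$$
C_1(t)<N^{1/2+2\epsilon}\qquad\text{or}\qquad C_1(t)\ge s_* . \tag{4}
$$

*(iii) For some such sequence, each alternative in Eq. (4) has probability tending to $1/2$.*

*Proof.* Since $t_*$ exists whp, the largest jump is at least $s_*$. This gives (i).

For (ii), Lemma 2 lets us assume $N/4m\le t\le BN$. The steps violating Eq. (4) lie between $\tau_{1/2+2\epsilon}$ and $t_*$. By Eq. (1), whp there are at most $N^{1/2-\epsilon}$ of them.

Now count the steps with $C_2\ge N^{3/4+2\epsilon}$. Those before $t_*$ do not precede $\tau_{3/4}$, so whp they number at most $N^{1/4+\epsilon}$. The others have $C_1\ge s_*$, so by Lemma 1 their expected number is at most $2mN^{1/2-2\epsilon}$. Thus whp

$$
\big|\{t:\ C_2(t)\ge N^{3/4+2\epsilon}\}\big|\le N^{1/2-\epsilon}. \tag{5}
$$

Applying Eq. (3) to both sets of steps proves (ii).

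For (iii), $\Pr[C_1(t)\ge s_*]$ rises from $o(1)$ to $1-o(1)$ as $t$ goes from $N/4m$ to $BN$. By Lemma 3 its increments are $O(N^{-1/2})$, so it passes within $o(1)$ of $1/2$. ∎

The two humps of the order parameter are therefore separated by a power of $N$. Since $s_*=o(N)$, this is compatible with continuity.

***Two scaling windows.***— The cause of the inequivalence is that the critical stage is much shorter than the uncertainty in its position.

**Theorem 2.** *(i) Whp the whole process has at most $N^{3\epsilon}$ steps with $C_2\ge s_*$, and these include $t_1-1$ and $t_*-1$. Also, whp $C_1$ climbs from $N^{1-4\epsilon}$ to at least $s_*$ within $N^{5\epsilon}$ steps.*

*(ii) Uniformly in $t$ and $w\ge0$,*

$$
\Pr(|t_1-t|\le w)\le C(w+1)N^{-1/2}+o(1), \tag{6}
$$

*and the same holds for $t_*$. In particular, the standard deviation of $\mathcal T_N$ satisfies $\sigma_{\mathcal T}\ge cN^{-1/2}$.*

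*Proof.* Lemma 1 with $s=s'=s_*$ bounds the expected number of steps by $2mN^{2\epsilon}$. Markov's inequality, together with Eq. (1) at $a=1-4\epsilon$, gives (i).

By Lemma 2, whp every jump of at least $s_*$ occurs between steps $N/4m$ and $BN$. Summing the bounds of Lemma 3 gives Eq. (6). Take $w$ to be a small multiple of $\sqrt N$. Then $t_1$ differs from its mean by more than $w$ with probability at least $1/2$, which bounds $\sigma_{\mathcal T}$ from below. ∎

***Multiple and asymmetric fractal dimensions.***— Ref. [8] conjectured that, outside the narrow window, the fractal dimension varies continuously with the distance from the event. On the subcritical side we determine this dependence to within $3\epsilon$.

**Theorem 3.** *Fix $\lambda\in[4\epsilon,1-6\epsilon]$ and put $u=\lfloor N^{1-\lambda}\rfloor$. Whp*

$$
N^{\lambda-3\epsilon}\le C_1(t_*-u)<N^{\lambda+2\epsilon},\qquad C_1(t_*+u)\ge s_* . \tag{7}
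$$

*Whp $C_2<N^{3/4+2\epsilon}$ at all but a vanishing fraction of the $\lfloor\sqrt N\rfloor$ steps following $t_*$.*

*Proof.* By Eq. (1), whp $\tau_{\lambda-3\epsilon}\le t_*-u<\tau_{\lambda+2\epsilon}$. Since $C_1$ is nondecreasing and $C_1(t_*)\ge s_*$, Eq. (7) follows. The last statement follows from Eq. (5). ∎

The broad window corresponds to $\lambda=1/2$. There the largest cluster has dimension close to $1/2$ on one side and close to $1$ on the other. On the supercritical side, the two largest clusters have different dimensions. Equation (7) agrees with the crossover prediction $d^-_\lambda=\lambda\nu_1d_f$ [9,11] as $\nu_1,d_f\to1$.

***Discussion and Outlook.***— For the product rule with many choices, the two windows, the ensemble inequivalence and the asymmetric dimensions now follow from the dynamics alone.

The result falls short of the numerical picture of Ref. [8] in three respects:

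- The constant $m_0$ is very large and has not been computed. Neither $m=2$ nor lattices are covered.
- We bound $\sigma_{\mathcal T}$ only from below, and we do not prove Gaussian fluctuations.
- Theorem 3 is anchored at $t_*$. The steps just before $t_*$ and $t_1$ both belong to the small set in Theorem 2(i), but we have not bounded $t_1-t_*$.

For $m=2$, the lemmas reduce the inequivalence to one inequality. Lemmas 1 and 3 give

$$
\Pr[C_2(t)\ge s]\le C(N/s)^4N^{-1/2}+e^{-cN}
$$

for $s\ge3$ and $N/8\le t\le BN$. So at a prescribed step, $C_2$ is at most of order $N^{7/8}$ in probability. The ensembles are therefore inequivalent as soon as the largest jump has exponent greater than $7/8$. The measured $d_f=0.935(1)$ is well above this value. A sharper version of Lemma 4 below is a possible route to a proof.

## References

[1] D. Stauffer and A. Aharony, *Introduction to Percolation Theory*, 2nd ed. (Taylor & Francis, 1991).
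[2] D. Achlioptas, R. M. D'Souza, and J. Spencer, Science **323**, 1453 (2009).
[3] E. J. Friedman and A. S. Landsberg, Phys. Rev. Lett. **103**, 255701 (2009).
[4] O. Riordan and L. Warnke, Science **333**, 322 (2011); arXiv:1102.5306.
[5] P. Grassberger, C. Christensen, G. Bizhani, S.-W. Son, and M. Paczuski, Phys. Rev. Lett. **106**, 225701 (2011).
[6] H. K. Lee, B. J. Kim, and H. Park, Phys. Rev. E **84**, 020101(R) (2011).
[7] J. Fan, J. Meng, Y. Liu, A. A. Saberi, J. Kurths, and J. Nagler, Nat. Phys. **16**, 455 (2020).
[8] M. Li, J. Wang, and Y. Deng, arXiv:2208.09780.
[9] M. Li, J. Wang, and Y. Deng, arXiv:2301.09774.
[10] M. Li, J. Wang, and Y. Deng, arXiv:2407.10492.
[11] M. Li, S. Fang, J. Fan, and Y. Deng, arXiv:2412.06228.
[12] R. A. da Costa, S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes, Phys. Rev. Lett. **105**, 255701 (2010); arXiv:1405.1037.
[13] O. Riordan and L. Warnke, arXiv:1204.5068.
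[14] O. Riordan and L. Warnke, arXiv:1704.08714.
[15] D. B. Wilson, Random Struct. Algorithms **21**, 182 (2002).
[16] P. Erdős and A. Rényi, Publ. Math. Inst. Hung. Acad. Sci. **5**, 17 (1960).
[17] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.

---

# Supplemental Material

### The functional at its maximum

Throughout, $q\ge80$ is fixed and $m$ is large in terms of $q$ and $\epsilon$. Put $L=\kappa^{-1/q}=m^{4/q}$, $\phi(x)=1-e^{-x}$ and $\psi(x)=\phi(x)/x$. The function $\psi$ is decreasing, and $1/(1+x)\le\psi(x)\le1$.

In any configuration, $V_\xi\to-\infty$ as $\xi\to0$, and $V_\xi\to0$ from above as $\xi\to\infty$. Hence the maximum in Eq. (2) is attained and positive. Let $\xi$ be the smallest maximizer, and let $X=s_v/\xi$ for a uniform site $v$. Writing $\langle\cdot\rangle$ for the average over sites, define

$$
\Phi=\langle\phi(X)\rangle,\quad D=\langle Xe^{-X}\rangle,\quad \Pi=\kappa\langle X^q\rangle,\quad M=\langle X\rangle .
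$$

Then $V=\xi^\theta(\Phi-\Pi)>0$, and stationarity in $\xi$ reads

$$
D=q\Pi+\theta(\Phi-\Pi). \tag{S1}
$$

Since $xe^{-x}\le\phi(x)$, it follows that

$$
\theta\Phi\le D\le\Phi\le\min(1,M),\qquad \Pi\le D/q . \tag{S2}
$$

Treating $x\le L$ and $x>L$ separately gives $x\le(1+L)\phi(x)+L\kappa x^q$ and $\kappa x^{q-1}\le x/L^2+\kappa x^q/L$. Therefore

$$
M\le3L\Phi,\qquad \kappa\langle X^{q-1}\rangle\le4\Phi/L . \tag{S3}
$$

We also have $1/L\le\xi<N$, and hence $V\le N^\theta$. The lower bound on $\xi$ follows from $\kappa\xi^{-q}\le\Pi\le1$. If $\xi\ge N$, then $X\le1$, so $D\ge\Phi/2$ and $\Pi\le2\kappa\Phi$, which contradicts Eq. (S1).

A cluster of size $\xi x$ contributes $\kappa\xi x^{q+1}/N$ to $\Pi\le1$. Thus

$$
C_1\le C\,\xi\,(N/\xi)^{1/(q+1)} . \tag{S4}
$$

At fixed $\xi$, merging clusters of sizes $\xi x$ and $\xi y$ changes $V_\xi$ by $\xi^{1+\theta}h(x,y)/N$. Direct substitution gives $h=xy\,k$, where

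$$
k(x,y)=e^{-x}\psi(y)+e^{-y}\psi(x)-\kappa\,p(x,y),\qquad
p=\sum_{j=1}^q\binom{q+1}{j}x^{j-1}y^{q-j}. \tag{S5}
$$

The kernel $k$ is symmetric and decreasing in each variable. For $x\le y$,

$$
p\le2^{q+1}y^{q-1},\qquad p\le(q+1)y^{q-1}+2^{q+1}xy^{q-2}. \tag{S6}
$$

### The selection inequality

**Lemma 4.** *Draw $m$ pairs of independent copies of $X$, and select the pair of smallest product, with uniform tie-breaking. For large $m$, in every configuration,*

$$
\mathbb E\,h(\text{selected pair})\ge\tfrac12m^{-9/2}\,\Phi^{2m}.
$$

*Proof.* **Step 1: ranks.** Give each pair an independent uniform label. Order the pairs by product, and then by label.

Let $\nu$ be the law of $X$ reweighted by $X/M$. Under $\nu\times\nu$, the rank $u$ of a labeled pair is uniform on $(0,1)$, and the product is a nondecreasing function $z(u)$ of the rank. Under the original law, the probability that an independent pair comes later in the order is

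$$
F(u)=M^2\int_u^1\frac{du'}{z(u')}.
$$

Put $W=mF^{m-1}$, and let $K(u)$ be the conditional mean of $k$ under $\nu\times\nu$ given the rank $u$. Then

$$
\mathbb E\,h(\text{selected})=M^2\!\int_0^1WK\,du,\qquad
\mathbb E(\text{selected product})=M^2\!\int_0^1W\,du. \tag{S7}
$$

Both $W(u)$ and $W(u)/(1-u)^{m-1}$ are nonincreasing. For the latter, note that $F(u)/(1-u)$ is the average over $(u,1)$ of the nonincreasing function $M^2/z$.

**Step 2: low ranks.** Put $u_0=m^{-1/2}$. We claim that

$$
\int_0^uK(u')\,du'\ge m^{-4}u\qquad(0<u\le u_0). \tag{S8}
$$

Represent $\nu$ by its nondecreasing quantile function $x(r)$, $0<r<1$, and write $z=z(u)$. The pairs of rank at most $u$ are those with $x(r)x(r')<z$, together with a fixed fraction of each rectangle on which $x(r)x(r')=z$.

Since $k$ is constant on each such rectangle, we may take that fraction to be a similar rectangle in its lower-left corner. This produces a symmetric set $S\subset(0,1)^2$ of area $u$ that is closed under decreasing either coordinate. The left side of Eq. (S8) is the integral of $k$ over $S$.

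Let $r_0=\sup\{r:(r,r)\in S\}$, so that $r_0\le m^{-1/4}$. For $r<r_0$, the section $\{r'>r:(r,r')\in S\}$ is an interval starting at $r$. Its length $\ell(r)$ is nonincreasing in $r$. Let $k_r$ be the mean of $k(x(r),x(r'))$ over this section. By symmetry, Eq. (S8) is equivalent to

$$
\int_0^{r_0}\ell(r)\,k_r\,dr\ge m^{-4}\int_0^{r_0}\ell(r)\,dr. \tag{S9}
$$

Because $k$ is decreasing, $k_r$ is at least the mean over all $r'\in(r,1)$.

Under $\nu$, the means of $\psi(X)$, $e^{-X}$ and $\kappa X^{q-1}$ are $\Phi/M$, $D/M$ and $\Pi/M$. Removing the interval $(0,r)$ lowers each of the first two integrals by at most $r\le\omega\Phi/M$, where by Eq. (S3)

$$
\omega=m^{-1/4}M/\Phi\le3m^{-1/4+4/q}\to0\qquad(m\to\infty).
$$

Put $\delta=D/\Phi\in[m^{-3},1]$, and define $x_*$ by $x_*/(e^{x_*}-1)=\delta/2$. Then $x_*=O(\ln m)$ and $e^{-x_*}=\delta\psi(x_*)/2$. For $x>x_*$ we have $xe^{-x}\le\delta\phi(x)/2$, so

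$$
\langle Xe^{-X}\,\mathbf 1_{X\le x_*}\rangle\ge D/2. \tag{S10}
$$

*Case 1: $z\le x_*^2$.* Here $x=x(r)\le x_*$ for every $r<r_0$. We show that each $k_r$ is at least $m^{-4}$.

If $x\ge1/10$, every partner in the section is at most $10x_*^2$. For large $m$,

$$
k_r\ge\tfrac12m^{-3}\psi(x_*)\psi(10x_*^2)-2^{q+1}m^{-4}(10x_*^2)^{q-1}\ge m^{-4},
$$

because the factors involving $x_*$ are bounded by powers of $\ln m$ or their inverses.

If $x<1/10$, then $e^{-x}$ and $\psi(x)$ both exceed $0.9$. Equations (S2), (S3) and (S6) give, for large $m$,

$$
\frac M\Phi\int_r^1k(x,x(r'))\,dr'\ge0.9(1+\delta)-2\omega-\Big(1+\frac1q\Big)\delta-\frac{2^{q+3}}L\ge\frac12 .
$$

Hence $k_r\ge1/(6L)\ge m^{-4}$.

*Case 2: $z>x_*^2$.* Now every $r$ with $x(r)\le x_*$ satisfies $r\le r_0$. By Eq. (S10), $\int_0^{r_0}e^{-x(r)}dr\ge D/2M$.

Drop the second term of $k$ and use the first bound in Eq. (S6). This gives

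$$
k_r\ge e^{-x(r)}\frac{\Phi}{2M}-2^{q+2}\frac{\Pi}{M}.
$$

The functions $\ell(r)$ and $e^{-x(r)}$ are both nonincreasing. Chebyshev's integral inequality and $\Pi\le D$ therefore give, for large $m$,

$$
\frac{\int\ell\,k_r}{\int\ell}\ge\frac DM\Big(\frac1{4\omega}-2^{q+2}\Big)\ge\frac DM\ge\frac{\theta}{3L}\ge m^{-4}.
$$

This proves Eq. (S9) in both cases.

**Step 3: high ranks.** Since $W$ is nonnegative and nonincreasing, integration by parts in Eq. (S8) yields

$$
\int_0^{u_0}WK\ge m^{-4}\int_0^{u_0}W .
$$

On the remaining ranks use $k\ge-\kappa p$. Under $\nu\times\nu$, the mean of $\kappa p$ is at most $2^{q+2}\Pi/M\le2^{q+2}$. Hence

$$
\int_{u_0}^1WK\ge-2^{q+2}W(u_0).
$$

By the monotonicity in Step 1,

$$
\int_0^{u_0}W\ge\frac{u_0}2W(u_0/2)\ge\frac{u_0}2\Big(1+\frac{u_0}2\Big)^{m-1}W(u_0).
$$

The last factor multiplying $W(u_0)$ grows faster than any power of $m$. So the loss from high ranks is at most half the gain from low ranks, and

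$$
\int_0^1WK\ge\tfrac12m^{-4}\int_0^{u_0}W\ge\tfrac12m^{-9/2}\int_0^1W .
$$

Finally, $\phi(x)\le\min(1,x)$ implies that the selected product is at least the product of $\phi$ over all $2m$ variables. Its mean is therefore at least $\Phi^{2m}$, and Eq. (S7) completes the proof. ∎

### Proof of Proposition 1

**Stability of $V$.** Put $\gamma=\epsilon/2m$. The initial value $V_0>0$ and the initial maximizer do not depend on $N$. Let $\tau$ be the first step at which $\xi>N^{1-\gamma}$ or $V<V_0/2$.

For $t<\tau$, let $I_t$ be the change of $V_\xi$ in the next step, with $\xi$ frozen at the current maximizer. Then $V(t+1)\ge V(t)+I_t$, and $\Phi\ge V_0N^{-\theta}/2$.

Lemma 4 treats the two ends of the selected bond as lying in different clusters. If they lie in the same cluster, the true change is zero. Correcting for this lowers the mean of $h$ by at most

$$
m\,\frac\xi N\,\big\langle X\max\{h(X,X),0\}\big\rangle\le\frac{2m\xi}N\le2mN^{-\gamma}.
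$$

Since $2m\theta<\gamma$, this is negligible compared with $\Phi^{2m}$. Writing $\mathbb E_t$ for the mean given the past, we obtain

$$
\mathbb E_tI_t\ge c\,\xi^{1+\theta}N^{-1-2m\theta}. \tag{S11}
$$

For $x\le y$ we have $|h|\le1+2^{q+1}\kappa xy^q$. Also $\langle X^q\rangle\le1/\kappa$, and Eq. (S4) bounds the largest value of $X$. Summing over the $m$ candidates,

$$
\mathbb E\,h(\text{selected})^2\le C\big(1+\langle X^2\rangle\langle X^{2q}\rangle\big)\le C(N/\xi)^{q/(q+1)}.
$$

Together with Eq. (S11), this gives

$$
\mathbb E_tI_t^2\le CN^{(2m+1)\theta-\gamma/(q+1)}\;\mathbb E_tI_t. \tag{S12}
$$

Since $V\le N^\theta$, we have $\mathbb E\sum_{t<\tau}\mathbb E_tI_t\le N^\theta$. By Eq. (S11) and $\xi\ge1/L$, the time $\tau$ is almost surely finite. By Eq. (S12), the martingale $\sum_{t<\tau}(I_t-\mathbb E_tI_t)$ has variance at most $CN^{(2m+2)\theta-\gamma/(q+1)}$.

This variance tends to zero as $N\to\infty$ when $m$ is large, because $(2m+2)\theta=O(m^{-2})$ while $\gamma=\epsilon/2m$. By Doob's maximal inequality, whp $V\ge V_0/2$ for all $t\le\tau$. On that event $\xi>N^{1-\gamma}$ at step $\tau$.

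**Existence of $t_*$.** Because $\phi(x)\le\min(1,x)$, a fraction at least $\Phi/2$ of the sites have $X\ge\Phi/2$. So whp, at every step $t\le\tau$,

$$
\text{at least } cN^{1-\theta}\text{ sites lie in clusters of size at least } c\,\xi N^{-\theta}. \tag{S13}
$$

One step can at most double $C_1$. Applying Eq. (S4) at step $\tau-1$ gives

$$
C_1(\tau)\le CN^{1-\gamma/2}=o(N^{1-\theta}). \tag{S14}
$$

At step $\tau$, the sites in Eq. (S13) therefore belong to more than one cluster. Thus $C_2(\tau)\ge cN^{1-\gamma-\theta}\ge s_*$.

By Lemma 1, whp $C_2$ drops below $s_*$ within $N^{3\epsilon}$ further steps. At the step where it first does so, the only two clusters of size at least $s_*$ merge. One of them is the largest, so the jump is at least $s_*$. Hence whp $t_*$ exists and $t_*\le\tau+N^{3\epsilon}$.

**Upper bound in Eq. (1).** Whp $\tau_a\le\tau$, since $C_1(\tau)\ge s_*$. At step $\tau_a$, Eq. (S4) forces $\xi\ge cN^{a-1/q}$. By Eq. (S13), there is then a set $A$ of $\rho N$ sites, with $\rho\ge cN^{-\theta}$, that meets at most $CN^{1-a+1/q+\theta}$ clusters.

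We now use the counting argument of Ref. [4]. While no cluster contains half of $A$, each candidate joins two different clusters meeting $A$ with probability at least $\rho^2/2$. So the number of such clusters falls with probability at least $(\rho^2/2)^m$ per step. The expected time until some cluster contains half of $A$ is therefore at most

$$
CN^{1-a+1/q+(2m+1)\theta}=o(N^{1-a+\epsilon}).
$$

By Eq. (S14), step $\tau$ has passed by that time. Since $3\epsilon<1-a+\epsilon$, the upper bound follows.

**Lower bound in Eq. (1).** Let $\Sigma=\sum_jC_j^2$. At step $\tau_a$ we have $\Sigma\le2N^{1+a}$. Summing over the candidates, the mean increase of $\Sigma$ in one step is at most $2m\Sigma^2/N^2$.

Run the process for $N^{1-a-2\epsilon}$ steps after $\tau_a$, stopping if $\Sigma$ reaches $N^{1+a+\epsilon}$. The stopped value has mean at most $(2+2m)N^{1+a}$. So the threshold is reached with probability $O(N^{-\epsilon})$. The threshold is smaller than $s_*^2$, so whp $t_*$ does not occur in this period. ∎

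### Proofs of Lemmas 1–3

**Lemma 1.** Suppose $C_2\ge s$ and $s'+is\le C_1<s'+(i+1)s$ for an integer $i\ge0$. With probability at least $(s/N)(C_1/N)^{2m-1}$, the first candidate joins the two largest clusters and all the others lie inside the largest. The first candidate then has minimal product, and wins with probability at least $1/m$. If it wins, $C_1$ leaves this interval permanently. The expected total number of steps is therefore at most

$$
\frac{mN}s\sum_{i\ge0}\Big(\frac N{s'+is}\Big)^{2m-1}\le2m\Big(\frac Ns\Big)^2\Big(\frac N{s'}\Big)^{2m-2}. \qquad∎
$$

**Lemma 2.** The candidates of the first $N/4m$ steps are at most $N/4$ independent uniform bonds. Whp all clusters formed by such bonds have size $O(\ln N)$ [16].

Put $\rho=1/(10m)$. While $C_1<(1-\rho)N$, each candidate joins different clusters with probability at least $\rho$. The number of clusters then falls with probability at least $\rho^m$ per step. So whp $C_1\ge(1-\rho)N$ by step $2N\rho^{-m}$.

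From then on, follow $\Sigma'=\sum_{j\ge2}C_j^2$. Mergers among these clusters increase $\Sigma'$ by at most $2m\Sigma'^2/N^2$ on average. Cluster $j$ joins the largest one if one candidate connects them and all the others lie inside the largest. This has probability at least $2m(C_j/N)(1-\rho)^{2m-1}\ge mC_j/N$.

By the Cauchy–Schwarz inequality, $\sum_{j\ge2}C_j^3\ge\Sigma'^2/\rho N$. The mean change of $\Sigma'$ is therefore at most

$$
(2m-10m^2)\,\Sigma'^2/N^2\le-\Sigma'^2/N^2 .
$$

By Jensen's inequality, $1/\mathbb E\Sigma'$ grows by at least $N^{-2}$ per step, so $\mathbb E\Sigma'\le N$ after $N$ more steps. As $\Sigma'$ is a nonnegative supermartingale, it later reaches $N^{3/2}$ with probability at most $N^{-1/2}$. We may take $B=2\rho^{-m}+2$. ∎

**Lemma 3.** This adapts the bystander argument of Ref. [15]. Generate independent proposals, each consisting of $2m$ uniform sites and tie-breaking labels. Accept each proposal according to an independent fair coin. The accepted proposals are the steps of the process. With probability $1-e^{-cN}$, the first $n=\lceil3BN\rceil$ proposals supply at least $BN$ steps.

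Call one of the first $\lfloor N/8m\rfloor$ proposals *idle* if its sites are distinct and occur in no other of the $n$ proposals. The number $U$ of idle proposals has mean at least $cN$. Idle proposals are disjoint, so changing one proposal changes $U$ by at most $b=2m+1$. The bounded-differences inequality [17] states that

$$
\Pr(|U-\mathbb EU|\ge y)\le2e^{-2y^2/(nb^2)}.
$$

Hence $U\ge cN$ except with probability $e^{-cN}$.

Condition on all randomness except the coins of the idle proposals. An accepted idle proposal joins two isolated sites that no other of the $n$ proposals examines. The clusters with at least three sites after each of the $n$ proposals are therefore fixed by the conditioning.

Step $t\ge N/4m$ comes from a proposal later than all the idle ones. The step number of each such accepted proposal is a fixed integer plus the number $J$ of accepted idle proposals. The variable $J$ is binomial with parameters $U$ and $1/2$, so it takes any given value with probability at most $U^{-1/2}$. The number of these proposals that give steps in $\mathcal S$ is fixed and is at most $|\mathcal S|$. A union bound proves Eq. (3).

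Jumps of at least two involve no idle site, so their sizes and their order are also fixed. Each event in the last sentence of Lemma 3 thus requires one fixed proposal to be step $t$. For $t_1$, this is the first of the $n$ proposals with maximal jump. Each event therefore has probability at most $C/\sqrt N$. ∎
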